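# A SHORT PROOF OF THE OPTIMALITY OF RANK-BASED ADEQUACY TESTS FOR ELLIPTIC VARMA MODELS

Claude

*Autonomous unpublished manuscript*

Hallin and Paindaveine [*Ann. Statist.* **32** (2004) 2642–2678] constructed signed rank tests for a specified vector autoregressive-moving average (VARMA) model with elliptic innovations. They proved these tests asymptotically valid without moment conditions, computed their local powers, and showed them to be locally asymptotically maximin at a chosen radial density. We give a short, self-contained proof of this theorem. One finite-sample inequality, obtained by averaging over signed permutations of the residuals, removes the ranks and the estimated scatter matrix at all lags simultaneously. It requires neither a projection theorem for rank statistics nor a rate of convergence. The singularity of the information matrix is dealt with by a dimension count, and local asymptotic normality is proved directly.

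*AMS subject classifications.* 62G10, 62M10.
*Key words and phrases.* Signed permutations, signed ranks, Tyler's estimator, VARMA models, maximin tests.

## 1. Introduction.

1.1. *Signs and ranks in multivariate time series.* Optimal rank and signed rank tests for univariate ARMA models go back to Hallin, Ingenbleek and Puri (1985) and Hallin and Puri (1991). In elliptic location problems, Peters and Randles (1990) ranked estimated Mahalanobis distances, and Randles (2000) used signs standardized by the scatter matrix of Tyler (1987). The two lines of work were combined by Hallin and Paindaveine (2002) for testing white noise, and by Hallin and Paindaveine (2004), hereafter HP, for testing an arbitrary VARMA model.

The main theorem of HP is their Proposition 4. Its proof has three stages.

(a) Local asymptotic normality (LAN) is taken from Garel and Hallin (1995). The singular information matrix is factorized by means of Green's matrices, an auxiliary difference operator and a Casorati matrix.

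(b) At each fixed lag, the error caused by using ranks and an estimated scatter matrix is split into three terms. These are controlled by a consistency theorem of Peters and Randles together with uniform integrability, by the root-$n$ consistency of Tyler's estimator, and by Hájek's projection theorem.

(c) A triangular array argument passes from finitely many lags to all lags, and an identity for generalized inverses links the test to Le Cam's maximin test.

Later work covers unspecified parameters [Hallin and Paindaveine (2005)] and nonelliptic innovations [Hallin, La Vecchia and Liu (2022, 2023)]. The last two papers still use the imported LAN theorem, the factorization, and a Hájek representation at each lag. We know of no shorter proof in the literature.

1.2. *The benefits of averaging over signed permutations.* Under the null hypothesis, the law of the residuals is unchanged by permutations and sign changes, and so is Tyler's estimator. Averaging over this group bounds any serial statistic of the relevant form by the empirical root mean square of its summands (Lemma 3). We apply the bound once, to the whole error, summed over all lags. It then suffices that the estimated scores be close to the true ones in empirical mean square, which follows from the Glivenko–Cantelli theorem. This replaces stage (b) and the triangular array argument.

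On the algebraic side, a local perturbation of the parameter acts through a single power series. These series form a vector space whose dimension is given by Bézout's identity (Lemma 1). In an orthonormal basis of that space, the test statistic is asymptotically the squared norm of a standard normal vector. No factorization or generalized inverse is needed.

Several ingredients are borrowed. Bounding a rank statistic conditionally on the order statistic is the idea of Hájek (1961), used for estimated scores by Hallin and Werker (2003). The orthogonality produced by sign changes is in Lemma 5 of HP, who also use the permutation invariance of Tyler's estimator. Our contribution is to carry out both averages together, conditionally on the sample. The LAN proof is the square root expansion of Le Cam (1970) in the martingale form of Swensen (1985); see also Hallin, van den Akker and Werker (2015). The maximin bound is the spherical averaging argument of Wald (1943), with a passage to the limit as in van der Vaart (1998, Chapter 15). Both arguments are written out in full.

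Apart from textbook facts, the only result quoted in the proof of the main theorem is the existence, uniqueness and consistency of Tyler's estimator.

1.3. *Outline of the paper.* Section 2 gives the assumptions and Section 3 the LAN property. Section 4 contains the averaging inequality, and Section 5 the resulting asymptotic representation. The main theorem is Proposition 3 in Section 6, where estimated scores are also discussed. Sections A.1–A.3 of the Appendix prove it, and Section A.4 contains complements.

## 2. Notation and main assumptions.

We observe $X_1,\dots,X_n\in\mathbb R^k$ from the model

$$\Big(I-\sum_{i=1}^{p_1}A_iL^i\Big)X_t=\Big(I+\sum_{i=1}^{q_1}B_iL^i\Big)\varepsilon_t, \tag{1}$$

where $L$ is the lag operator. The coefficients form the parameter $\theta\in\mathbb R^{k^2(p_1+q_1)}$. The null value $\theta_0$ has orders $p_0\le p_1$ and $q_0\le q_1$, with autoregressive and moving average polynomials $A(z)$ and $B(z)$. Put

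$$\pi:=\max(p_1-p_0,\,q_1-q_0),\qquad \pi_0:=\pi+p_0+q_0,\qquad r:=k^2\pi_0 .$$

As in HP, initial values are set to zero; Section A.4 shows that this convention can be dropped. All filters thus start at $t=1$, and the residuals $Z_t:=B(L)^{-1}A(L)X_t$ equal the innovations when $\theta=\theta_0$. We write $|\cdot|$ for the Euclidean norm of a vector or matrix, and $|x|_\Sigma:=(x'\Sigma^{-1}x)^{1/2}$.

ASSUMPTION (A). The polynomials $A$ and $B$ are left coprime, have nonsingular leading coefficients, and are nonsingular on the closed unit disc.

Left coprimeness is equivalent to Bézout's identity $AP_1+BP_2=I$ for some matrix polynomials $P_1,P_2$ [Kailath (1980), Section 6.3].

ASSUMPTION (B1). The $\varepsilon_t$ are i.i.d. with density $\underline f(x)$ proportional to $f(|x|_\Sigma)$, where $\Sigma$ is positive definite and $f>0$ a.e.

ASSUMPTION (B1′). Assumption (B1) holds and $\mathrm E|\varepsilon_1|^2<\infty$.

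ASSUMPTION (B2). The function $f^{1/2}$ has a weak derivative on $(0,\infty)$ that is square-integrable with respect to $s^{k-1}ds$.

Denote the resulting hypothesis by $\mathcal H(\theta,\Sigma,f)$. The null hypothesis $\mathcal H(\theta_0)$ leaves $\Sigma$ and $f$ unspecified. Unless otherwise stated, probabilities are computed under $\mathcal H(\theta_0,\Sigma,f)$.

Let $d_t:=|Z_t|_\Sigma$, with distribution function $F$, and put $u_t:=F(d_t)$ and $V_t:=Z_t/d_t$. Then $u_t$ is uniform on $(0,1)$ and independent of the *sign* $V_t$. The sign is symmetric and bounded, and $\mathrm E[V_tV_t']=\Sigma/k$.

For pairs $K=(K_1,K_2)$ and $K^*$ of square-integrable score functions on $(0,1)$, let

$$[K,K^*]:=\frac1{k^2}\int_0^1K_1K_1^*\int_0^1K_2K_2^* .$$

Under (B1′) and (B2), one such pair is $K^f:=(\varphi_f\circ F^{-1},F^{-1})$, where $\varphi_f:=-2(f^{1/2})'/f^{1/2}$. Rescaling $f$ multiplies these two scores by reciprocal constants, which affects none of the results. We may therefore assume that $(\Sigma^{-1})_{11}=1$.

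ASSUMPTION (C). For $\ell=1,2$, the function $K_\ell$ is continuous and

$$\frac1n\sum_{j=1}^nK_\ell^2\Big(\frac j{n+1}\Big)\longrightarrow\int_0^1K_\ell^2\in(0,\infty). \tag{2}$$

HP take $K_\ell$ to be a continuous, square-integrable difference of two monotone functions; their Assumption (C′) is this condition for $K^f$. As in Hájek and Šidák (1967, Section V.1.6), the monotone parts must be understood to be square-integrable, for otherwise the theorem fails (Remark 2). Their condition then implies (2). Indeed, for monotone $G$,

$$\frac1{n+1}G^2\Big(\frac j{n+1}\Big)\le\int_{(j-1)/(n+1)}^{(j+1)/(n+1)}G^2,$$

so small neighborhoods of $0$ and $1$ contribute uniformly little to the Riemann sums.

## 3. Local asymptotic normality.

We identify a sequence $c=(c_i)_{i\ge1}$ of $k\times k$ matrices with the series $\sum_{i\geq1} c_iz^i$. For square-summable sequences, put

$$\|c\|^2:=\sum_i|c_i|^2,\qquad \langle c,c^*\rangle_\Sigma:=\sum_i\operatorname{tr}(c_i'\Sigma^{-1}c_i^*\Sigma),\qquad \|c\|_\Sigma^2:=\langle c,c\rangle_\Sigma .$$

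A local parameter $\tau$ is a pair $(\gamma,\delta)$ of matrix polynomials without constant term, of degrees at most $p_1$ and $q_1$. The polynomials at $\theta_0+n^{-1/2}\tau$ are $A-n^{-1/2}\gamma$ and $B+n^{-1/2}\delta$. Define

$$e_\tau:=\gamma A^{-1}+\delta B^{-1},\qquad c_\tau:=B^{-1}e_\tau B,\qquad \mathcal T:=\{c_\tau:\tau\in\mathbb R^{k^2(p_1+q_1)}\}. \tag{3}$$

The coefficients of $c_\tau$ decrease geometrically. They are the weights that appear in the central sequence of Garel and Hallin (1995).

LEMMA 1. *Under Assumption* (A), *the space $\mathcal T$ has dimension $r$ and depends on $(p_1,q_1)$ only through $\pi$.*

Extend the residuals to an i.i.d. sequence $(Z_t)_{t\in\mathbb Z}$ by adjoining auxiliary variables for $t\le0$. For square-integrable scores $K$ and square-summable $c$, let

$$a_t:=K_1(u_t)\Sigma^{-1}V_t,\qquad b_t:=K_2(u_t)V_t, \tag{4}$$

$$m_t(c,K):=a_t'\sum_{i\ge1}c_ib_{t-i},\qquad M_n(c,K):=n^{-1/2}\sum_{t=1}^nm_t(c,K). \tag{5}$$

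The pairs $(a_t,b_t)$ are i.i.d. and centered. Hence the terms $a_t'c_ib_{t-i}$ are orthogonal for distinct $(t,i)$, and

$$\mathrm E[m_t(c,K)\,m_t(c^*,K^*)]=\sum_i\operatorname{tr}\big(c_i'\,\mathrm E[a_1a_1^{*\prime}]\,c_i^*\,\mathrm E[b_1^*b_1']\big)=[K,K^*]\,\langle c,c^*\rangle_\Sigma . \tag{6}$$

The $m_t$ are stationary, ergodic, square-integrable martingale differences, and every such sequence obeys the central limit theorem [Billingsley (1961)]. Any finite family of the $M_n(c,K)$ is therefore asymptotically centered normal, with covariances (6).

PROPOSITION 1. *Let Assumptions* (A), (B1′) *and* (B2) *hold, and let $\tau_n\to\tau$. The log-likelihood ratio $\Lambda_n$ of $\mathcal H(\theta_0+n^{-1/2}\tau_n,\Sigma,f)$ to $\mathcal H(\theta_0,\Sigma,f)$ satisfies*

$$\Lambda_n=M_n(c_\tau,K^f)-\tfrac12\mathcal I(\tau)+o_{\mathrm P}(1),\qquad \mathcal I(\tau):=[K^f,K^f]\,\|c_\tau\|_\Sigma^2 .$$

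Both results are proved in Section A.1.

## 4. Multivariate ranks and signs: consistency and equivariance.

4.1. *Pseudo-Mahalanobis ranks and estimated signs.* Tyler's estimator $\hat\Sigma$ is the positive definite solution of

$$\frac kn\sum_{t=1}^n\frac{Z_tZ_t'}{Z_t'\hat\Sigma^{-1}Z_t}=\hat\Sigma,\qquad(\hat\Sigma^{-1})_{11}=1. \tag{7}$$

Under (B1), it almost surely exists and is unique for $n>k(k-1)$, and it converges almost surely to $\Sigma$ [Tyler (1987)]. By uniqueness, it is unchanged when the $Z_t$ are permuted or multiplied by nonzero scalars. In particular it depends on the signs only, so the distances $\hat d_t:=|Z_t|_{\hat\Sigma}=d_t|V_t|_{\hat\Sigma}$ are almost surely distinct.

Let $\hat R_t$ be the rank of $\hat d_t$. Put $\hat u_t:=\hat R_t/(n+1)$ and $\hat V_t:=Z_t/\hat d_t$, and estimate (4) by

$$\hat a_t:=K_1(\hat u_t)\hat\Sigma^{-1}\hat V_t,\qquad \hat b_t:=K_2(\hat u_t)\hat V_t .$$

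LEMMA 2. *Under Assumptions* (B1) *and* (C),

$$\frac1n\sum_{t=1}^n\big(|\hat a_t-a_t|^2+|\hat b_t-b_t|^2\big)=o_{\mathrm P}(1).$$

4.2. *Signed permutations.* Let $h=(h_{ts})_{1\le t\ne s\le n}$ be an array of $k\times k$ matrices that are functions of $Z_1,\dots,Z_n$. Call $h$ *equivariant* if, for every permutation $\sigma$ and all $\varsigma_t=\pm1$, replacing $(Z_t)$ by $(\varsigma_tZ_{\sigma(t)})$ replaces $h_{ts}$ by $\varsigma_t\varsigma_sh_{\sigma(t)\sigma(s)}$. The arrays $ab':=(a_tb_s')$ and $\hat a\hat b':=(\hat a_t\hat b_s')$ are equivariant. Put

$$S_n(c,h):=\sum_{i=1}^{n-1}\frac1{\sqrt{n-i}}\sum_{t=i+1}^n\operatorname{tr}(c_i'h_{t,t-i}),\qquad \|h\|_n^2:=\frac1{n(n-1)}\sum_{t\ne s}|h_{ts}|^2 . \tag{8}$$

LEMMA 3. *If the $Z_t$ are i.i.d. and symmetric and $h$ is equivariant, then, for all $x>0$,*

$$\mathrm P\big[\,|S_n(c,h)|>x\,\|c\|\,\|h\|_n\big]\le x^{-2}.$$

The norm $\|h\|_n$ is random, and no moment of it is required. Lemmas 2 and 3 are proved in Section A.2.

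## 5. Rank-based cross-covariance matrices.

HP write $\hat\Sigma^{-1}=C'C$ and use the unit vectors $W_t=C\hat V_t$. Since $C'W_t=\hat\Sigma^{-1}\hat V_t$ and $C^{-1}W_t=\hat V_t$, the cross-covariance matrices in their equation (13) are

$$\tilde\Gamma_i=\frac1{n-i}\sum_{t=i+1}^n\hat a_t\hat b_{t-i}' .$$

PROPOSITION 2. *Under Assumptions* (B1) *and* (C), *for every square-summable $c$,*

$$\sum_{i=1}^{n-1}(n-i)^{1/2}\operatorname{tr}(c_i'\tilde\Gamma_i)=S_n(c,\hat a\hat b')=M_n(c,K)+o_{\mathrm P}(1).$$

*The same holds when $\Sigma$ is used throughout in place of $\hat\Sigma$.*

The proof is in Section A.2.

## 6. Optimal tests.

6.1. *Fixed scores.* Let $c^1,\dots,c^r$ be a basis of $\mathcal T$, and define

$$T_n:=\big(S_n(c^j,\hat a\hat b')\big)_{j\le r},\qquad J_n:=\Big(\sum_{i=1}^{n-1}\operatorname{tr}(c_i^{j\prime}\hat\Sigma^{-1}c_i^l\hat\Sigma)\Big)_{j,l\le r},$$

$$Q_K:=[K,K]^{-1}\,T_n'J_n^{-1}T_n . \tag{9}$$

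For large $n$ the truncated basis is linearly independent, so $J_n$ is invertible. The test $\phi_K$ rejects when $Q_K$ exceeds the chi-square quantile $\chi^2_{r,1-\alpha}$.

To see that this is the test of HP, we translate their construction into power series. They obtain $D(z)=I+\sum_{j=1}^{p_0+q_0}D_jz^j$ by inverting a linear system. The system states that the coefficients of $A^{-1}D'$ of orders $q_0+1,\dots,p_0+q_0$ vanish, as do those of $B^{-1}D'$ of orders $p_0+1,\dots,p_0+q_0$; the prime denotes transposition. A fundamental system of solutions for $D(L)$ then yields a basis of

$$\mathcal E:=\Big\{e=\sum_{i\ge1}e_iz^i:\ e_t+\sum_je_{t-j}D_j'=0\ \text{ for all }t>\pi_0\Big\},$$

namely the columns of their matrix $\operatorname{diag}(\mathbf I,\bar{\boldsymbol\Psi})$. Their factor $\mathbf H^{(r)}\mathbf B'^{(l)}$ is the map $e\mapsto B^{-1}eB$ in vec coordinates. Their statistic is therefore (9), with $c^1,\dots,c^r$ the images of that basis.

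LEMMA 4. *Let Assumption* (A) *hold, and suppose that $D$ exists. Then $B^{-1}\mathcal EB=\mathcal T$, so the statistic of HP is $Q_K$. Moreover, their matrix $\mathbf N_{\theta_0,\Sigma}$ satisfies $\tau'\mathbf N_{\theta_0,\Sigma}\tau=\|c_\tau\|_\Sigma^2$.*

This lemma serves only to match the two notations. The next statement is Proposition 4 of HP.

PROPOSITION 3. *Let Assumptions* (A), (B1) *and* (C) *hold.*

(i) *$Q_K$ does not depend on the basis, hence not on the fundamental system. It depends on $(p_1,q_1)$ only through $\pi$.*

(ii) *$Q_K$ is asymptotically invariant under continuous monotone radial transformations: for every $f$, it differs by $o_{\mathrm P}(1)$ from one and the same function of the signs $V_t$ and the ranks of the $d_t$.*

(iii) *Under $\mathcal H(\theta_0)$, $Q_K$ converges in law to $\chi_r^2$.*

(iv) *If* (B1′) *and* (B2) *hold and $\tau_n\to\tau$, then under $\mathcal H(\theta_0+n^{-1/2}\tau_n,\Sigma,f)$ the limit law of $Q_K$ is noncentral $\chi^2_r$, with noncentrality parameter*

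$$\frac{[K,K^f]^2}{[K,K]}\,\|c_\tau\|_\Sigma^2=\frac{\big(\int K_1\,\varphi_f\circ F^{-1}\big)^2\big(\int K_2F^{-1}\big)^2}{k^2\int K_1^2\int K_2^2}\,\|c_\tau\|_\Sigma^2 . \tag{10}$$

(v) *If $K=K^{f_\star}$, where $f_\star$ satisfies* (B1′) *and* (B2), *then $\phi_K$ is locally asymptotically maximin at level $\alpha$ for $\mathcal H(\theta_0)$ against $\bigcup_{\theta\ne\theta_0}\bigcup_\Sigma\mathcal H(\theta,\Sigma,f_\star)$.*

Explicitly, (v) means the following. Fix $\Sigma$ and $\lambda>0$, take $f=f_\star$, and let $\mathcal A:=\{\tau:\mathcal I(\tau)\ge\lambda,\ |\tau|\le\kappa\}$ for any sufficiently large $\kappa$. Write $\mathrm E_{n,\tau}$ for expectation under $\mathcal H(\theta_0+n^{-1/2}\tau,\Sigma,f_\star)$. Then every sequence of tests $\psi_n$ of asymptotic level $\alpha$ satisfies

$$\limsup_{n\to\infty}\ \inf_{\tau\in\mathcal A}\mathrm E_{n,\tau}\psi_n\ \le\ \beta(\lambda)\ =\ \lim_{n\to\infty}\ \inf_{\tau\in\mathcal A}\mathrm E_{n,\tau}\phi_K, \tag{11}$$

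where $\beta(\lambda):=\mathrm P[\chi_r^2(\lambda)>\chi^2_{r,1-\alpha}]$. Lemma 4 and Proposition 3 are proved in Section A.3.

REMARK 1. Definition (9) applies to every model satisfying (A), whereas the system defining $D$ can be singular. For $p_0=q_0=1$, its determinant is $\det(A_1+B_1)$. This vanishes if $A_1=\operatorname{diag}(1/2,1/3)$ and all entries of $A_1+B_1$ equal $1/10$. Yet (A) holds there; in particular, $A$ and $B$ are left coprime because no left eigenvector of $A_1$ annihilates $A_1+B_1$.

REMARK 2. Some condition like (2) is necessary. Test univariate white noise against AR(1), with $K_2=1$. Let $K_1$ be a sum of disjoint smooth bumps of heights $e^m$ at the points $1/m$, $m\ge2$, narrow enough for $K_1$ to be square-integrable. Being smooth on $(0,1)$, $K_1$ is a difference of two increasing functions. Unless $\hat R_1=1$, the sum $\sqrt{n-1}\,T_n$ has one term of size $e^{n+1}$, and the others are at most $e^{n/2+2}$ in size. Thus $Q_K\to\infty$ in probability under the null hypothesis.

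6.2. *Estimated scores.* Lemma 3 also applies to scores $\hat K$ computed from the order statistic of the $\hat d_t$. Put $\hat x_{ij}:=\hat K_1(\frac i{n+1})\hat K_2(\frac j{n+1})$, and define $x_{ij}$ in the same way from $K^f$. Let $\hat Q$ be (9) with scores $\hat K$ and with $(kn)^{-2}\sum_{i,j}\hat x_{ij}^2$ in place of $[K,K]$.

PROPOSITION 4. *Let Assumptions* (A), (B1′) *and* (B2) *hold, let $K^f$ satisfy* (C), *and suppose that*

$$n^{-2}\sum_{i\ne j}(\hat x_{ij}-x_{ij})^2=o_{\mathrm P}(1). \tag{12}$$

*Then $\hat Q=Q_{K^f}+o_{\mathrm P}(1)$. Hence the test based on $\hat Q$ has asymptotic level $\alpha$ and is locally asymptotically maximin at every such $f$.*

For their Proposition 6, HP impose (12) on the estimator computed from the unobservable $d_t$. Section A.4 shows that their condition implies ours when $\mathrm E[d_1^2\varphi_f^2(d_1)]<\infty$. We do not prove that implication for other densities. It plays no part in Proposition 3.

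## APPENDIX

### A.1. Proofs of Lemma 1 and Proposition 1.

PROOF OF LEMMA 1. If $c_\tau=0$, put $w:=\gamma A^{-1}=-\delta B^{-1}$. Bézout's identity gives $w=\gamma P_1-\delta P_2$, so $w$ is a polynomial with $w(0)=0$. Since $\gamma=wA$, $\delta=-wB$ and the leading coefficients of $A$ and $B$ are nonsingular, $\deg w\le\min(p_1-p_0,q_1-q_0)$. Conversely, every such $w$ gives an element $(wA,-wB)$ of the kernel of $\tau\mapsto c_\tau$. Hence

$$\dim\mathcal T=k^2\big(p_1+q_1-\min(p_1-p_0,q_1-q_0)\big)=r .$$

Raising $(p_1,q_1)$ to $(p_0+\pi,q_0+\pi)$ can only enlarge $\mathcal T$. It preserves the dimension, so it leaves $\mathcal T$ unchanged. □

PROOF OF PROPOSITION 1. Let $g:=\underline f^{1/2}$ and take $K=K^f$, so that $a_t=-2\nabla g(Z_t)/g(Z_t)$ and $b_t=Z_t$. By (B2), $\nabla g\in L^2(\mathbb R^k)$, and $g$ is absolutely continuous on every segment avoiding the origin (on every segment if $k=1$). So, for each $y$ and almost all $x$,

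$$g(x-y)-g(x)=-\int_0^1y'\nabla g(x-sy)\,ds .$$

Minkowski's inequality gives

$$\|g(\cdot-y)-g\|_{L^2}\le|y|\,\|\nabla g\|_{L^2},\qquad\|g(\cdot-y)-g+y'\nabla g\|_{L^2}\le|y|\,\omega(y), \tag{13}$$

where $\omega(y):=\int_0^1\|\nabla g(\cdot-sy)-\nabla g\|_{L^2}\,ds$ is bounded and tends to $0$ with $y$.

Write $\tau_n=(\gamma_n,\delta_n)$. Solving (1) for the innovations at $\theta_0+n^{-1/2}\tau_n$ gives $\varepsilon_t=Z_t-y_t$, where

$$y_t:=n^{-1/2}\sum_{i=1}^{t-1}c_i^{(n)}Z_{t-i},\qquad c^{(n)}:=(B+n^{-1/2}\delta_n)^{-1}(\gamma_nA^{-1}B+\delta_n).$$

This change of variables is triangular with unit Jacobian, so

$$\Lambda_n=2\sum_{t=1}^n\log(1+\xi_t),\qquad\xi_t:=\frac{g(Z_t-y_t)}{g(Z_t)}-1 .$$

Put $c:=c_\tau$, $Y_t:=\sum_{i\ge1}c_iZ_{t-i}$ and $m_t:=m_t(c,K^f)=a_t'Y_t$. Since $c^{(n)}\to c$ uniformly on the closed unit disc, $\|c^{(n)}-c\|\to0$. Therefore

$$\sum_{t=1}^n\mathrm E|y_t-n^{-1/2}Y_t|^2\le\mathrm E|Z_1|^2\Big(\|c^{(n)}-c\|^2+\frac1n\sum_{t=1}^n\sum_{i\ge t}|c_i|^2\Big)\to0 .$$

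Let $\eta_t:=\xi_t-m_t/(2\sqrt n)$. Applying (13) conditionally on the past, and then dominated convergence, we obtain

$$\sum_t\mathrm E\eta_t^2\le2\|\nabla g\|_{L^2}^2\sum_t\mathrm E|y_t-n^{-1/2}Y_t|^2+2\,\mathrm E\big[|Y_1|^2\omega^2(n^{-1/2}Y_1)\big]\to0 . \tag{14}$$

Write $\mathrm E_{t-1}$ for expectation given $(Z_s)_{s<t}$, and $v:=\mathrm Em_1^2=\mathcal I(\tau)$. By the ergodic theorem, $n^{-1}\sum m_t^2$ and $n^{-1}\sum\mathrm E_{t-1}m_t^2$ tend almost surely to $v$. The first convergence also gives $\max_{t\le n}m_t^2/n\to0$. By (14) and the triangle inequality it follows that, in probability,

$$\sum\xi_t^2\to v/4,\qquad\sum\mathrm E_{t-1}\xi_t^2\to v/4,\qquad\max_t|\xi_t|\to0 .$$

Since $g>0$ a.e., $\mathrm E_{t-1}(1+\xi_t)^2=1$. Thus $2\mathrm E_{t-1}\eta_t=2\mathrm E_{t-1}\xi_t=-\mathrm E_{t-1}\xi_t^2$, and

$$2\sum\xi_t=M_n(c,K^f)+2\sum(\eta_t-\mathrm E_{t-1}\eta_t)-\sum\mathrm E_{t-1}\xi_t^2=M_n(c,K^f)-v/4+o_{\mathrm P}(1),$$

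because the variance of the martingale in the middle tends to $0$ by (14). Taylor's formula gives $\Lambda_n=2\sum\xi_t-(1+o_{\mathrm P}(1))\sum\xi_t^2$, which completes the proof. □

### A.2. Proofs of Lemmas 2 and 3 and Proposition 2.

PROOF OF LEMMA 2. Since $\hat\Sigma\to\Sigma$, the ratios $\hat d_t/d_t=|V_t|_{\hat\Sigma}$ tend to $1$ uniformly in $t\le n$, almost surely. Hence $\max_t|\hat V_t-V_t|\to0$. Let $F_n$ be the empirical distribution function of the $d_t$. For each $\lambda>1$ we eventually have

$$F_n(d_t/\lambda)\le\hat R_t/n\le F_n(\lambda d_t)\qquad\text{for all }t\le n .$$

Now $F_n\to F$ uniformly, and $s\mapsto F(e^s)$ is uniformly continuous. It follows that $\max_t|\hat u_t-u_t|\to0$. This proves the lemma for continuous scores with compact support in $(0,1)$.

In general, write $K_\ell=\chi K_\ell+(1-\chi)K_\ell$, where $\chi:(0,1)\to[0,1]$ is continuous with compact support. The empirical mean square of the second part tends to $\int(1-\chi)^2K_\ell^2$, both over the $u_t$ and over the $\hat u_t$. For the $u_t$, this is the law of large numbers. For the $\hat u_t$, it follows from (2), since $K_\ell^2-(1-\chi)^2K_\ell^2$ is continuous with compact support. This limit is arbitrarily small for suitable $\chi$, and the vectors multiplying the scores remain bounded. □

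PROOF OF LEMMA 3. Draw $(\varsigma,\sigma)$ uniformly and independently of $Z=(Z_1,\dots,Z_n)$. Let $h^*$ be the array computed from $(\varsigma_tZ_{\sigma(t)})$. Then $h^*$ has the law of $h$, and $\|h^*\|_n=\|h\|_n$.

The products $\varsigma_t\varsigma_s$, $s<t$, are orthonormal, and $(\sigma(t),\sigma(s))$ is uniform over the ordered pairs of distinct indices. Hence

$$\mathrm E[S_n^2(c,h^*)\mid Z]=\sum_{i=1}^{n-1}\frac1{n-i}\sum_{t=i+1}^n\mathrm E\Big[\big(\operatorname{tr}(c_i'h_{\sigma(t)\sigma(t-i)})\big)^2\,\Big|\,Z\Big]\le\|c\|^2\,\|h\|_n^2 .$$

Apply Chebyshev's inequality given $Z$, and take expectations. □

PROOF OF PROPOSITION 2. The array $h:=\hat a\hat b'-ab'$ is equivariant, and $h_{ts}=(\hat a_t-a_t)\hat b_s'+a_t(\hat b_s-b_s)'$. By Lemma 2 and the law of large numbers,

$$\|h\|_n^2\le\frac2{n(n-1)}\Big(\sum_t|\hat a_t-a_t|^2\sum_s|\hat b_s|^2+\sum_t|a_t|^2\sum_s|\hat b_s-b_s|^2\Big)=o_{\mathrm P}(1).$$

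Lemma 3 gives

$$S_n(c,\hat a\hat b')=S_n(c,ab')+o_{\mathrm P}(1). \tag{15}$$

Both $S_n(c,ab')$ and $M_n(c,K)$ are weighted sums of the orthogonal terms $a_t'c_ib_{t-i}$. The variances $v_i:=\mathrm E(a_1'c_ib_0)^2$ are summable, so dominated convergence gives

$$\mathrm E\big(S_n(c,ab')-M_n(c,K)\big)^2=2\sum_{i<n}v_i\big(1-\sqrt{1-i/n}\big)+\sum_{i\ge n}v_i\to0 .$$

The only properties of $\hat\Sigma$ used were consistency, invariance under signed permutations and the absence of ties. The constant $\Sigma$ has all three. □

### A.3. Proofs of Lemma 4 and Proposition 3.

PROOF OF LEMMA 4. Beyond order $p_0+q_0$, the coefficients of $x:=A^{-1}D'$ satisfy $x_t=\sum_{j=1}^{p_0}A_jx_{t-j}$. Those of orders $q_0+1,\dots,p_0+q_0$ vanish, so $\deg A^{-1}D'\le q_0$, as HP also observe. Likewise $\deg B^{-1}D'\le p_0$. Hence

$$\deg e_\tau D'\le\max(p_1+q_0,\,q_1+p_0)=\pi_0,$$

that is, $e_\tau\in\mathcal E$. An element of $\mathcal E$ is determined by its first $\pi_0$ coefficients, so $\dim\mathcal E\le r$. By Lemma 1, the $e_\tau$ fill $\mathcal E$.

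Finally, HP define $\mathbf N=\mathbf M'\mathbf P'\mathbf J\mathbf P\mathbf M$. There $\mathbf M\tau$ lists the first $\pi_0$ coefficients of $e_\tau$, $\mathbf P$ converts them into coordinates in the chosen basis, and $\mathbf J=(\langle c^j,c^l\rangle_\Sigma)_{j,l}$. Thus $\tau'\mathbf N\tau=\|c_\tau\|_\Sigma^2$. □

PROOF OF PROPOSITION 3. (i) A change of basis replaces $(T_n,J_n)$ by $(GT_n,GJ_nG')$ with $G$ invertible, which leaves (9) unchanged. Lemma 1 gives the second assertion.

(ii), (iii) Fix $\Sigma$ and $f$. By (i), we may take the basis orthonormal for $\langle\cdot,\cdot\rangle_\Sigma$. Then $J_n\to I_r$. With $\Delta_n:=[K,K]^{-1/2}T_n$, Proposition 2 gives

$$\Delta_n=[K,K]^{-1/2}\big(M_n(c^j,K)\big)_{j\le r}+o_{\mathrm P}(1),\qquad Q_K=|\Delta_n|^2+o_{\mathrm P}(1). \tag{16}$$

By (6), $\Delta_n$ converges in law to $\mathcal N(0,I_r)$, which proves (iii). The statistic computed with $\Sigma$ in place of $\hat\Sigma$ has the same expansion (16). It depends only on the $V_t$ and the ranks of the $d_t$, which proves (ii).

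(iv) By (16), Proposition 1 and (6), the pair $(\Delta_n,\Lambda_n)$ is asymptotically normal. The limit of $\Lambda_n$ has mean $-\mathcal I(\tau)/2$ and variance $\mathcal I(\tau)$, and its covariance with the limit of $\Delta_n$ is

$$\mu(\tau):=\frac{[K,K^f]}{[K,K]^{1/2}}\,\big(\langle c^j,c_\tau\rangle_\Sigma\big)_{j\le r}.$$

In this situation, Le Cam's first and third lemmas [van der Vaart (1998), Chapter 6] state that the alternatives are contiguous and that, under them, $\Delta_n$ converges in law to $\mathcal N(\mu(\tau),I_r)$. Contiguity preserves the relation $Q_K=|\Delta_n|^2+o_{\mathrm P}(1)$. Since $c_\tau\in\mathcal T$, the noncentrality $|\mu(\tau)|^2$ equals (10).

(v) Now $f=f_\star$ and $K=K^f$. The linear map $\tau\mapsto\mu(\tau)$ is onto $\mathbb R^r$, we have $|\mu(\tau)|^2=\mathcal I(\tau)$, and Proposition 1 reads

$$\Lambda_n=\mu(\tau)'\Delta_n-\tfrac12|\mu(\tau)|^2+o_{\mathrm P}(1).$$

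Choose a linear right inverse $\mu\mapsto\tau(\mu)$, and take $\kappa$ so large that it maps the sphere $|\mu|^2=\lambda$ into $\mathcal A$. By (iv), the power of $\phi_K$ converges to $\beta(\mathcal I(\tau))$ uniformly on the compact set $\mathcal A$. Since $\beta$ is increasing, the equality in (11) follows.

For the inequality, pass to a subsequence that attains the upper limit and along which $(\psi_n,\Delta_n)$ converges in law, under the null, to some $(\psi,\Delta)$. Then $0\le\psi\le1$ and $\mathrm E\psi\le\alpha$. The likelihood ratios and their limit are nonnegative with mean one, so the ratios are uniformly integrable. Hence, for $|\mu|^2=\lambda$,

$$\mathrm E_{n,\tau(\mu)}\psi_n\to\mathrm E\big[\psi\,e^{\mu'\Delta-\lambda/2}\big].$$

The average of $e^{\mu'\Delta-\lambda/2}$ over this sphere equals the average of $e^{-\lambda/2}\cosh(\mu_1|\Delta|)$, which is an increasing function $H(|\Delta|)$. An infimum is at most an average, so by bounded convergence the left side of (11) is at most $\mathrm E[\psi H(|\Delta|)]$. By the Neyman–Pearson lemma, this is largest when $\psi$ is the indicator of $|\Delta|^2>\chi^2_{r,1-\alpha}$. It then equals $\beta(\lambda)$. □

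### A.4. Estimated scores and initial values.

PROOF OF PROPOSITION 4. The array $h_{ts}:=(\hat x-x)_{\hat R_t\hat R_s}\hat\Sigma^{-1}\hat V_t\hat V_s'$ is equivariant, and $\|h\|_n=o_{\mathrm P}(1)$ by (12). By Lemma 3, estimating the scores changes $T_n$ by $o_{\mathrm P}(1)$.

It remains to treat the normalization. Put $w_{ij}:=\hat x_{ij}^2/n^2$. Let $W$, $w_{i\cdot}$ and $w_{\cdot i}$ be the total, row and column sums, with the diagonal omitted. The cutoff argument in the proof of Lemma 2 shows that $\max_j|K^f_\ell(\frac j{n+1})|^2=o(n)$. Hence (12) gives, in probability,

$$W\to k^2[K^f,K^f]>0,\qquad\max_i(w_{i\cdot}+w_{\cdot i})\to0 .$$

Since $w_{ii}w_{jl}=w_{il}w_{ji}$, we have $w_{ii}(W-w_{i\cdot}-w_{\cdot i})\le w_{i\cdot}w_{\cdot i}$. Summing over $i$ yields $\sum_iw_{ii}=o_{\mathrm P}(1)$. The normalization is therefore consistent, and $\hat Q=Q_{K^f}+o_{\mathrm P}(1)$. Contiguity extends this to local alternatives. □

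*Exact and estimated distances in* (12). Given the signs, the $\log\hat d_t$ are translates of the i.i.d. variables $\log d_t$. The translations are uniformly $O_{\mathrm P}(n^{-1/2})$, because $\hat\Sigma$ is root-$n$ consistent [Tyler (1987)]. If $\mathrm E[d_1^2\varphi_f^2(d_1)]<\infty$, then $\log d_1$ has finite Fisher information for location, and translations of this size give contiguous laws [Hájek and Šidák (1967), Section VI.2]. Condition (12) for the $d_t$ then implies (12) for the $\hat d_t$.

*Initial values.* Let $\zeta_n$ collect the presample values of the process and the starting values used to compute residuals. Suppose that $\zeta_n$ is independent of $(\varepsilon_t)_{t\ge1}$ and has a limit law that does not depend on the local parameter. This covers fixed values. It also covers the causal stationary solution, which under (B1′) is mean square continuous in $\theta$. We show that Proposition 3 remains true under (B2), which HP assume throughout their theorem.

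By linearity, the residual series is now $Z+\rho_n$, where $Z$ is as before. The sequence $\rho_n$ decreases geometrically and, as an element of $\ell^2$, is a continuous function of the parameter and of $\zeta_n$.

For deterministic $\rho$ and $\rho^*$, the laws of $Z+\rho$ and $Z+\rho^*$ are within a constant multiple of $\|\rho-\rho^*\|_{\ell^2}$ in total variation, uniformly along local alternatives. Indeed, the invertible filter $I-n^{-1/2}c^{(n)}(L)$ is uniformly bounded on $\ell^2$ and turns both series into translates of an i.i.d. sequence. Squared Hellinger distances are subadditive over products, and (13) bounds each of them.

By Skorokhod's representation, we may thus replace $\rho_n$ by its limit $\rho$, whose law is free of $\tau$. A test based on $Z+\rho$ is a randomized test based on $Z$, so the inequality in (11) persists.

For the remaining assertions, we condition on $\rho$. By the total variation bound, we may assume that it has finite support. Under the null, the law of $Z+\rho$ then has a fixed density with respect to that of $Z$. So (15) and $J_n\to I_r$ hold for $Z+\rho$ as well. Changing these finitely many residuals changes $S_n(c,ab')$, for $c\in\mathcal T$, by

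$$O_{\mathrm P}\Big(\sum_{i<n}(n-i)^{-1/2}|c_i|\Big)=o_{\mathrm P}(1).$$

Hence $Q_K$ and its version with known $\Sigma$ change by $o_{\mathrm P}(1)$ under the null and, by contiguity, under local alternatives.
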